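\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{$(\mathsf{L}_2)$}
\newcommand{\LLL}{$(\mathsf{L}_{1+1})$}

\begin{document}

\title[Counting submodules]{Counting submodules without the noetherian hypothesis}
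\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C05; Secondary 06E15, 13E10, 16P60}

\begin{abstract}
We determine which modules over an arbitrary commutative ring have only countably many submodules. Over a countable ring, they are the modules with Krull dimension that avoid two types of artinian subquotients; this removes the noetherian hypothesis from a theorem of Cornulier. Over any commutative ring, the same conditions characterize the modules whose space of submodules is scattered, which answers a question of his, and we compute the exact number of submodules of these modules. We also give a criterion for non-commutative rings, over which the commutative one fails in both directions.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, rings have a unit and are {\bf commutative}, except where the contrary is indicated. Finite sets are regarded as countable. We write $\Sub(M)$ for the set of submodules of $M$, and $X\preceq M$ when $X$ is isomorphic to a subquotient of $M$.

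Boyer \cite{Boy} determined the abelian groups with countably many subgroups. Cornulier \cite[Theorem 1.9]{Cor} extended this to modules over a countable noetherian ring: such a module has countably many submodules exactly when it is minimax (noetherian-by-artinian) and satisfies two conditions that he named {\LL} and {\LLL}. He left the non-noetherian case open, and suggested that it might be out of reach even for finitely generated modules over the group ring of a free abelian group of infinite rank. Here we settle the problem for all commutative rings.

Being minimax is no longer necessary in this generality (see \S\ref{s_val}). The following condition takes its place.

\begin{defn}
A module $M$ {\em has Krull dimension} if no chain in $\Sub(M)$ is order-isomorphic to $\mathbf{Q}$.
\end{defn}

By Lemonnier \cite{Lem}, this is equivalent to the existence of the ordinal-valued Krull dimension of Gabriel and Rentschler. We only use the definition above.

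\begin{defn}
A module $M$ satisfies {\LL} if no artinian $Q\preceq M$ has a chain of submodules of order type $\omega^2$. It satisfies {\LLL} if there is no artinian module $Q$ of infinite length with $Q\oplus Q\preceq M$.
\end{defn}

In \cite{Cor}, Property {\LL} is imposed on artinian quotients only, which makes no difference over a noetherian ring \cite[Corollary 3.3]{Cor}. In general subquotients are needed: the artinian quotients of a ring have finite length, whereas any artinian $R$-module $Q$ is an ideal of the ring $R\ltimes Q$.

Our main result is the following.

\begin{thm}\label{main}
Let $A$ be any countable commutative ring and $M$ an $A$-module. Then $\Sub(M)$ is countable if and only if $M$ has Krull dimension and satisfies {\LL} and {\LLL}. When these conditions fail, $|\Sub(M)|\ge 2^{\aleph_0}$, and equality holds for countable $M$.
\end{thm}

Over a noetherian ring, the modules with Krull dimension are the minimax ones \cite[Theorem 1.4]{Cor}, so this contains Cornulier's theorem.

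The countability of $A$ can be removed too. Give $\Sub(M)$ the compact topology induced from $2^M$. A space is {\em scattered} if each of its nonempty subsets has an isolated point. For noetherian $A$, it is shown in \cite[Proposition 5.2]{Cor} that the three conditions are necessary for $\Sub(M)$ to be scattered, and it is asked whether they are sufficient. They are, over every commutative ring.

\begin{thm}\label{scat}
Let $M$ be a module over any commutative ring. Then $\Sub(M)$ is scattered if and only if $M$ has Krull dimension and satisfies {\LL} and {\LLL}.
\end{thm}

When the lattice $\Sub(M)$ is distributive, this follows from a theorem of Mislove \cite{Mis}: a distributive algebraic lattice is topologically scattered if and only if it contains no copy of $\mathbf{Q}$. Theorem \ref{scat} says that for modules over commutative rings, the only further obstructions are artinian.

To count submodules over an uncountable ring, we need two cardinals. A module is {\em uniserial} if its submodules form a chain. Call a maximal ideal $\mm$ {\em bad} for $M$ if there is an artinian module $Q$ with socle isomorphic to $A/\mm$ such that one of the following holds:
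\begin{enumerate}[(B1)]
\item $Q\preceq M$, and $Q$ has a chain of submodules of type $\omega^2$;
\item $Q\oplus Q\preceq M$, and $Q$ has infinite length.
\end{enumerate}
There is no bad ideal exactly when $M$ satisfies {\LL} and {\LLL} (Lemma \ref{nobad}). With $\pp$ ranging over prime ideals and $\sup\emptyset=0$, set
\begin{align*}
\kappa(M)&=\max\big(\aleph_0,\ |\Supp M|,\ \sup\{|A/\pp| : M_\pp\text{ is not uniserial over }A_\pp\}\big),\\
\beta(M)&=\sup\{|A/\mm|^{\aleph_0} : \mm\text{ is bad for }M\}.
\end{align*}

\begin{thm}\label{count}
Let $M$ be a module with Krull dimension over a commutative ring $A$. Then
\[\max(|\Sub(M)|,\aleph_0)=\max(\kappa(M),\beta(M))\]
in each of the following cases:
\begin{enumerate}[(a)]
\item\label{ca} $M$ satisfies {\LL} and {\LLL} (so that $\beta(M)=0$);
\item\label{cb} every chain of prime ideals in $\Supp M$ is countable.
\end{enumerate}
\end{thm}

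Case (\ref{cb}) covers all noetherian rings and all rings of finite dimension. It extends \cite[Theorem 1.13]{Cor}, where $A$ is noetherian and all its residue fields at maximal ideals have cardinality $|A|$. The formula can fail if neither (\ref{ca}) nor (\ref{cb}) holds (see \S\ref{s_val}). We obtain a countability criterion with no assumption on the commutative ring.

\begin{cor}\label{allrings}
A module $M$ over a commutative ring $A$ has countably many submodules if and only if it has Krull dimension, satisfies {\LL} and {\LLL}, has countable support, and $A/\pp$ is countable whenever $M_\pp$ is not uniserial.
\end{cor}

Without commutativity, both implications of Theorem \ref{main} are false, even for left noetherian rings (see \S\ref{s_nc}). The following less explicit statement survives. A nonzero module is {\em hollow} if any two proper submodules have a proper sum, and {\em uniform} if any two nonzero submodules have a nonzero intersection.

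\begin{thm}\label{general}
Let $M$ be a module with Krull dimension over a possibly non-commutative ring, and $\lambda$ an infinite cardinal. Then $|\Sub(M)|\le\lambda$ if and only if the following hold:
\begin{enumerate}[(i)]
\item\label{g1} $|\End(P)|\le\lambda$ whenever $P\oplus P\preceq M$;
\item\label{g2} for every hollow $X\preceq M$, the set of proper submodules of $X$ has a cofinal subset of cardinality $\le\lambda$;
\item\label{g3} for every uniform $X\preceq M$, the set of nonzero submodules of $X$ has a coinitial subset of cardinality $\le\lambda$.
\end{enumerate}
\end{thm}

The proof in \cite{Cor} passes to an artinian quotient with finitely generated kernel and applies Matlis duality. Such a quotient need not exist here. We show instead that a counterexample can be chosen so that either all its proper quotients or all its proper submodules satisfy the conclusion (Proposition \ref{dicho}). The second case is the hard one. There we prove that {\LL} and {\LLL} force the proper submodules to have a cofinal {\em chain} (Proposition \ref{chain}). No duality is used, and the proofs do not depend on the results of \cite{Cor}.

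\begin{rem}
For uncountable modules without Krull dimension, we only obtain the lower bound $2^{\aleph_0}$. Some such limitation is to be expected: by Stepr\=ans \cite{Ste}, ZFC does not decide whether all uncountable modules $M$ over countable commutative rings have $2^{|M|}$ submodules. We also do not determine the homeomorphism type of $\Sub(M)$.
\end{rem}

\medskip
{\bf Outline.} After the preliminaries of \S\ref{s_pre}, we set up the reduction in \S\ref{s_crit} and prove Theorem \ref{general}. The artinian obstructions are treated in \S\ref{s_art}, and cofinal chains are constructed in \S\ref{s_chain}. Theorems \ref{main} and \ref{scat} are proved in \S\ref{s_main}, and Theorem \ref{count} in \S\ref{s_count}. Examples are collected in \S\ref{s_ex}.

\section{Preliminaries}\label{s_pre}

\subsection*{Krull dimension}
Having Krull dimension is preserved by subquotients and extensions. It also passes from $M$ to the $A_\pp$-module $M_\pp$, whose poset of submodules embeds in $\Sub(M)$. For a subquotient $V/U$ of $M$, we identify $\Sub(V/U)$ with the closed subset $\{H:U\subset H\subset V\}$ of $\Sub(M)$.

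\begin{lem}\label{dense}
Over a possibly non-commutative ring, if $\Sub(M)$ is scattered, then $M$ has Krull dimension.
\end{lem}
\begin{proof}
Let $(M_q)_{q\in\mathbf{Q}}$ be a strictly increasing chain. The submodules $N_r=\bigcup_{q<r}M_q$, for $r\in\mathbf{R}$, are distinct, and $N_s\to N_r$ as $s$ increases to $r$. So they form a set without isolated points.
\end{proof}

\subsection*{Scattered sets}
The next lemma is classical; compare \cite{PS}.

\begin{lem}\label{trace}
Let $\KK$ be a closed subset of $2^M$. For $S\subset M$, write $\KK|_S=\{H\cap S:H\in\KK\}$. If $\KK$ is scattered, then $\KK|_S$ is countable for every countable $S$. If not, then $|\KK|_S|=2^{\aleph_0}$ for some countable $S$.
\end{lem}
\begin{proof}
Suppose that $S$ is countable and $\KK|_S$ is not. By the Cantor--Bendixson theorem, $\KK|_S$ contains a nonempty closed set $\mathcal{P}$ without isolated points. By compactness there is a minimal closed subset of $\KK$ mapping onto $\mathcal{P}$. It has no isolated point, since after removing one it would still map onto $\mathcal{P}$.

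If $\KK$ is not scattered, it contains a nonempty closed set without isolated points. Split this set repeatedly into two nonempty pieces, each time according to whether a suitable element lies in $H$. Let $S$ be the countable set of elements used. By compactness, every branch of the resulting binary tree yields an element of $\KK|_S$, and these are distinct.
\end{proof}

For $\KK=\Sub(M)$, the map $H\cap S\mapsto\langle H\cap S\rangle$ is a bijection from $\KK|_S$ to the set of submodules generated by subsets of $S$. Hence:

\begin{cor}\label{gen}
$\Sub(M)$ is scattered if and only if, for every countable $S\subset M$, the subsets of $S$ generate only countably many submodules.\qed
\end{cor}

\subsection*{Localization}
A prime $\pp$ lies in $\Supp M$ if and only if it contains $\Ann(x)$ for some $x\in M$. In that case $A/\pp\simeq Ax/\pp x\preceq M$.

\begin{lem}\label{nonuni}
If $M_\pp$ is not uniserial over $A_\pp$, then $(A/\pp)^2\preceq M$.
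\end{lem}
\begin{proof}
Choose $x,y\in M$ generating incomparable submodules of $M_\pp$. Any relation $ax+by=0$ has $a,b\in\pp$, so $Ax+Ay$ maps onto $(A/\pp)^2$.
\end{proof}

\subsection*{Simple socles}
If $0\neq x\in M$ and $Y$ is maximal among submodules avoiding $x$, then $M/Y$ has a simple essential submodule. These submodules $Y$ intersect trivially. So an artinian module embeds in a finite direct sum of quotients of itself with simple socle.

Write $M[J]$ for the submodule of elements killed by an ideal or element $J$. Let $Q$ be artinian with socle $A/\mm$. Its cyclic submodules are isomorphic to artinian quotient rings of $A$, which must be local. Hence $Q=\bigcup_nQ[\mm^n]$. Each $Q[\mm^n]$ has finite length, as the successive quotients are artinian vector spaces over $A/\mm$.

\section{Critical and minimal subquotients}\label{s_crit}

In this section $M$ has Krull dimension.

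\subsection{Arbitrary rings}
In this subsection only, $A$ need not be commutative. The first lemma is in the spirit of Camillo's description \cite{Cam} of modules whose quotients have finite Goldie dimension.

\begin{lem}\label{stab}
Let $\FF$ be a nonempty family of submodules of $M$, closed under finite intersections. There are $Z_0\in\FF$ and a finitely generated submodule $F$ such that $Z_0\subset Z+F$ for all $Z\in\FF$.
\end{lem}
\begin{proof}
Otherwise we can choose inductively $Z_1\supset Z_2\supset\cdots$ in $\FF$ and elements
\[x_n\in Z_n\smallsetminus\Big(Z_{n+1}+\sum_{i<n}Ax_i\Big).\]
Then $x_n\notin\sum_{i\neq n}Ax_i$ for all $n$. So $I\mapsto\sum_{i\in I}Ax_i$ embeds the poset of sets of positive integers in $\Sub(M)$. This poset contains a copy of $\mathbf{Q}$, a contradiction.
\end{proof}

\begin{defn}
A {\em Serre class in $M$} is an isomorphism-closed class $\CC$ of modules $X\preceq M$, containing $0$ and all simple ones, such that for $Y\subset X\preceq M$,
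\[X\in\CC\iff Y\in\CC\text{ and }X/Y\in\CC.\]
A module $X\preceq M$ with $X\notin\CC$ is {\em critical} if $X/Y\in\CC$ for all submodules $Y\neq0$. It is {\em minimal} if $Y\in\CC$ for all submodules $Y\neq X$.
\end{defn}

These notions are modelled on the critical modules of \cite{GR} and the atomic modules of \cite{KS}. Extension-closure is only required inside $M$; this matters, since countability of $\Sub$ is not preserved by direct sums.

\begin{prop}\label{dicho}
Let $\CC$ be a Serre class in $M$. If $M\notin\CC$, then $M$ has a critical or a minimal subquotient.
\end{prop}
\begin{proof}
Suppose that every subquotient $X\notin\CC$ has a submodule $Y$ with $Y\notin\CC$ and $X/Y\notin\CC$. Repeated bisection then gives a chain in $\Sub(M)$ indexed by the dyadic rationals of $[0,1]$, which is impossible. So there is a subquotient $X\notin\CC$ in which each submodule $Y$ is either {\em small} ($Y\in\CC$) or {\em large} ($X/Y\in\CC$), and not both. Finite sums of small submodules are small, and finite intersections of large ones are large.

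Let $U$ be the sum of all small submodules. If $U$ is small, then $X/U$ is critical. Otherwise replace $X$ with $U$; the dichotomy persists, and now every finitely generated submodule is small. Lemma \ref{stab} gives a large $Z_0$ and a small $F$ such that $Z_0\subset Z+F$ for all large $Z$. The module $(Z_0+F)/F$ is not in $\CC$. A submodule $Y$ with $F\subset Y\subsetneq Z_0+F$ cannot be large, so it is small. Thus $(Z_0+F)/F$ is minimal.
\end{proof}

\begin{lem}\label{basic}
A critical module is uniform and has no simple submodule; its nonzero submodules are critical, and its nonzero endomorphisms are injective.

A minimal module is hollow and has no maximal submodule, so it is not finitely generated; its nonzero quotients are minimal, and its nonzero endomorphisms are surjective.
\end{lem}
\begin{proof}
Let $X$ be minimal and $Y$ a proper submodule. Since $Y\in\CC$, we have $X/Y\notin\CC$, while the proper submodules of $X/Y$ lie in $\CC$. So $X/Y$ is minimal, and in particular not simple. It follows that no nonzero module is both a quotient of $X$ and a quotient of a proper submodule of $X$. This shows that $X$ is hollow and that nonzero endomorphisms are onto. The critical case is dual.
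\end{proof}

For an infinite cardinal $\lambda$, let $\CC_\lambda$ be the class of $X\preceq M$ with $|\Sub(X)|\le\lambda$.

\begin{lem}\label{serrecount}
If $|\End(P)|\le\lambda$ whenever $P\oplus P\preceq M$, then $\CC_\lambda$ is a Serre class in $M$.
\end{lem}
\begin{proof}
Let $N\subset X\preceq M$ with $N,X/N\in\CC_\lambda$. For $H\in\Sub(X)$, there are at most $\lambda$ possibilities for the pair $(U,V)=(H\cap N,H+N)$. Fix a pair that occurs. Then $V/U\simeq V/N\oplus N/U$, and the corresponding $H$ are parametrized by $\Hom(V/N,N/U)$. A homomorphism $V/N\to N/U$ has at most $\lambda$ possible kernels and images. Those with a given kernel and a given image $P$ differ by automorphisms of $P$. Since $P\oplus P\preceq V/U$, there are at most $\lambda$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Graphs of endomorphisms of $P$ are submodules of $P\oplus P$, so (\ref{g1}) is necessary; so, obviously, are (\ref{g2}) and (\ref{g3}). Conversely, (\ref{g1}) makes $\CC_\lambda$ a Serre class. A minimal module $X$ would be hollow. By (\ref{g2}), each of its proper submodules would lie in one of at most $\lambda$ submodules belonging to $\CC_\lambda$, giving $X\in\CC_\lambda$. Dually, (\ref{g3}) rules out critical modules. By Proposition \ref{dicho}, $M\in\CC_\lambda$.
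\end{proof}

\subsection{Commutative rings}
Multiplication by an element of $A$ is now an endomorphism, so Lemma \ref{basic} has the following consequences, which we use freely.

\begin{itemize}
\item Every critical module has a critical submodule isomorphic to $A/\pp$, with $\pp$ a non-maximal prime.
\item If $X$ is minimal, then $\Ann X$ is prime, and $aX=X$ for all $a\notin\Ann X$. Hence all nonzero quotients of $X$ have annihilator $\Ann X$. Moreover, for $\qq\in\Supp X$, the map $X\to X_\qq$ is {\em surjective}.
\end{itemize}

Call a minimal module $X$ {\em torsion} if each of its elements is killed by some $a\notin\Ann X$, that is, if $\Ann X\notin\Supp X$. This passes to nonzero quotients. Every minimal module has a torsion minimal quotient, namely any quotient $X$ with a simple essential submodule. Indeed, if $A/\Ann X$ embedded in this $X$, it would be a domain with a minimal ideal, hence a field, and $X$ would have a maximal submodule.

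The next corollary gathers variants of known facts. For (\ref{k1}), (\ref{k3}) and (\ref{k4}), compare \cite{GR}, \cite{HL} and \cite{GH} respectively.

\begin{cor}\label{known}
Let $M$ have Krull dimension.
\begin{enumerate}
\item\label{k1} $M$ is killed by a finite product of primes containing $\Ann M$.
\item\label{k2} If $M$ is not artinian, then $\Supp M$ contains a non-maximal prime.
\item\label{k3} If $M$ is not noetherian, it has an artinian subquotient of infinite length with simple socle. In particular, if $M$ satisfies {\LLL} and $P\oplus P\preceq M$, then $P$ is noetherian.
\item\label{k4} If $A$ is countable, so is $M$.
\end{enumerate}
\end{cor}
\begin{proof}
In each case we apply Proposition \ref{dicho}.

(\ref{k1}) The subquotients killed by such a product form a Serre class. A critical or minimal module would have a prime annihilator, and so would belong to the class.

(\ref{k2}) Take the class of artinian subquotients. A module whose proper submodules are artinian is artinian, so there is no minimal module. Hence some $A/\pp$ is critical.

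(\ref{k3}) Take the class of noetherian subquotients. There is no critical module, so there is a minimal one $X$, which we may assume to have a simple essential submodule. A proper submodule $Y$ is a finitely generated module over the noetherian ring $A/\Ann Y$, and its associated primes are maximal. So $Y$ has finite length. Thus $X$ is artinian, and of infinite length.

(\ref{k4}) Take the class of countable subquotients. No $A/\pp$ is critical. A torsion minimal module $X$ would be the countable union of its proper submodules $X[a]$, for $a\notin\Ann X$, and hence countable.
\end{proof}

\section{Artinian modules}\label{s_art}

We now show that {\LL} and {\LLL} are necessary. The perturbation argument below is a direct version, on the artinian side, of those in \cite[\S4]{Cor}.

Call an ascending sequence of submodules {\em steep} if infinitely many of its successive quotients have infinite length. An artinian module of infinite length is not noetherian. So an artinian module has a chain of type $\omega^2$ if and only if it has a steep sequence.

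\begin{lem}\label{nobad}
$M$ satisfies {\LL} and {\LLL} if and only if no maximal ideal is bad for $M$.
\end{lem}
\begin{proof}
For $N\subset Q$, a steep sequence in $Q$ induces one in $N$ or in $Q/N$. An artinian module $Q$ embeds in a finite direct sum of quotients with simple socle. So if $Q$ has a steep sequence, or has infinite length, the same is true of one of these quotients.
\end{proof}

\begin{lem}\label{kernel}
Let $Q$ be artinian with socle $A/\mm$, and suppose that $Q$ has a steep sequence. Then $Q[a]$ has infinite length for all $a\in\mm$.
\end{lem}
\begin{proof}
Suppose that $Q[a]$ has finite length; then so does each $Q[a^n]$. For a submodule $Y$, let $Y'=a^nY$ with $n$ so large that $aY'=Y'$. Then $Y=Y'+Y[a^n]$, so $Y/Y'$ has finite length.

If $Y\subset Z$ and $Y'[a]=Z'[a]$, then $Y'=Z'$. Indeed, assume inductively that $Z'[a^n]\subset Y'$, and let $z\in Z'[a^{n+1}]$. Then $az=ay$ for some $y\in Y'$, and $z-y\in Z'[a]\subset Y'$. As every element of $Q$ is killed by a power of $a$, this proves $Y'=Z'$.

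For an ascending sequence $(Y_i)$, the submodules $Y_i'[a]$ of $Q[a]$ stabilize. Hence so do the $Y_i'$, and the sequence is not steep.
\end{proof}

\begin{prop}\label{bad}
If $\mm$ is bad for $M$, then $\Sub(M)$ is not scattered and $|\Sub(M)|\ge|A/\mm|^{\aleph_0}$.
\end{prop}
\begin{proof}
Let $Q$ be as in (B1) or (B2), and let $I=\{a\in\mm:aQ\neq0\}$, a nonempty set. In case (B1), put $N=Q$ and $H_a=Q[a]$. In case (B2), put $N=Q\oplus Q$ and $H_a=\{(x,ax):x\in Q\}$. Write $N_n=N[\mm^n]$. In both cases $H_a\cap N_n$ depends only on $a$ modulo $\mm^n$. Let $C\subset A$ be a set of representatives for $A/\mm$.

We claim that for $a\in I$ and $n\ge1$, there are $b\in\mm^n$ and $n'>n$ such that the elements $a+cb$, for $c\in C$, lie in $I$, and the submodules $H_{a+cb}\cap N_{n'}$ are pairwise distinct.

Let $z$ generate the socle of $Q$, and choose $x$ with $ax=z$. Increasing $n$, assume that $\mm^nx=0$. Let $L=Q[a]$ in case (B1), and $L=Q$ in case (B2). Then $L$ has infinite length, by Lemma \ref{kernel} in the first case, so $\mm^nL\neq0$. Hence there are $b\in\mm^n$ and $y\in L$ with $by=z$. Choose $n'>n$ with $\mm^{n'}y=0$. We have $(a+cb)x=z$, so $a+cb\in I$. In case (B1),
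\[(a+c'b)(y-cx)=(c'-c)z,\]
so $y-cx\in H_{a+c'b}$ if and only if $c=c'$. In case (B2), $(y,ay+cz)\in H_{a+c'b}$ if and only if $c=c'$. This proves the claim.

Every finite subset of $N$ lies in some $N_n$, so the claim shows that $\{H_a:a\in I\}$ has no isolated point. Next fix $(a_0,n_0)$. Given $(c_i)\in C^{\mathbf{N}}$, apply the claim to $(a_i,n_i)$, and set $a_{i+1}=a_i+c_ib$ and $n_{i+1}=n'$. The increasing union $H=\bigcup_i(H_{a_i}\cap N_{n_i})$ satisfies $H\cap N_{n_i}=H_{a_i}\cap N_{n_i}$ for all $i$. So distinct sequences $(c_i)$ give distinct submodules.
\end{proof}

\section{Cofinal chains in minimal modules}\label{s_chain}

In this section $M$ has Krull dimension, and minimality refers to an arbitrary Serre class in $M$.

\begin{lem}\label{support}
Let $X$ be a torsion minimal module and $\qq\in\Supp X$. Then $Y_\qq\neq X_\qq$ for every proper submodule $Y$. Equivalently, all nonzero quotients of $X$ have the same support.
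\end{lem}
\begin{proof}
The module $X_\qq$ is a nonzero quotient of $X$, and the image of $Y$ in it is proper because $X$ is hollow. So we may assume that $X=X_\qq$.

Let $\FF$ be the family of $A$-submodules $Z$ with $Z_\qq=X$. It is closed under finite intersections, and under $Z\mapsto sZ$ for $s\notin\qq$. Take $Z_0$ and $F$ as in Lemma \ref{stab}, and put $W=F_\qq$. As $X$ is torsion and $F$ is finitely generated, $W$ is killed by an element outside $\Ann X$. So $W\neq X$.

For $s\notin\qq$ we have $Z_0\subset sZ_0+F$, whence $s^{-1}Z_0\subset Z_0+W$. The union of the $s^{-1}Z_0$ is $X$, so $X=Z_0+W$. It follows that $X=Z+W$ for every $Z\in\FF$. Since $X$ is hollow, $\FF=\{X\}$.
\end{proof}

\begin{prop}\label{chain}
Suppose that $M$ satisfies {\LL} and {\LLL}, and let $X$ be minimal. Then the set of proper submodules of $X$ has a cofinal chain. Consequently, if $X$ is a sum of at most $\lambda$ proper submodules, this set has a cofinal subset of cardinality $\le\lambda$.
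\end{prop}
\begin{proof}
Since $X$ is hollow, a proper submodule has a proper image in every nonzero quotient. So a cofinal chain in a nonzero quotient pulls back to one in $X$. We may therefore assume that $X$ is torsion.

Suppose first that $X$ is artinian. Its nonzero quotients have infinite length, since it has no maximal submodule. Set $X_0=0$. As long as $X_i\neq X$, choose $X_{i+1}\supset X_i$ minimal under inclusion such that $X_{i+1}/X_i$ has infinite length. By {\LL}, we reach $X_n=X$ for some $n$. All proper submodules of $X/X_{n-1}$ have finite length. So each lies in a term of the socle series of $X/X_{n-1}$. These terms have finite length, hence are proper, and they form the required chain.

Suppose now that $X$ is not artinian. By Corollary \ref{known}(\ref{k2}), there is a non-maximal $\qq\in\Supp X$. Passing to a quotient, assume that $X=X_\qq$. The field $k=A_\qq/\qq A_\qq$ is not a noetherian $A$-module, because $A/\qq$ is not a field. So $k\oplus k\not\preceq X$, by Corollary \ref{known}(\ref{k3}). By Lemma \ref{nonuni}, applied over $A_\qq$, the $A_\qq$-module $X$ is uniserial. Its proper $A_\qq$-submodules thus form a chain. By Lemma \ref{support}, every proper $A$-submodule $Y$ lies in one of them, namely $Y_\qq$.

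For the last assertion, let $X=\sum_iY_i$ with each $Y_i$ proper, and choose $W_i\supset Y_i$ in the chain. Any member $W$ of the chain fails to contain some $Y_i$, and then $W\subset W_i$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{scat}}\label{s_main}

In the next two lemmas, $M$ has Krull dimension and satisfies {\LLL}.

\begin{lem}\label{discrete}
If $G\oplus N\preceq M$, there is a finite subset $E\subset G$ such that every homomorphism $G\to N$ is determined by its restriction to $E$.
\end{lem}
\begin{proof}
Apply Lemma \ref{stab} to the family $\FF$ of submodules $Z\subset G$ with $G/Z$ noetherian. Enlarging $F$, we may assume that $G=Z_0+F$. Then $G=Z+F$ for all $Z\in\FF$.

The image $P$ of a homomorphism $\phi:G\to N$ satisfies $P\oplus P\preceq M$, so it is noetherian by Corollary \ref{known}(\ref{k3}). Hence $G=\ker\phi+F$, and $\phi(F)=0$ implies $\phi=0$. Take for $E$ a finite generating set of $F$.
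\end{proof}

\begin{lem}\label{serrescat}
The modules $X\preceq M$ with $\Sub(X)$ scattered form a Serre class in $M$.
\end{lem}
\begin{proof}
Let $N\subset X\preceq M$, with $\Sub(N)$ and $\Sub(X/N)$ scattered. Suppose that $\KK\subset\Sub(X)$ is nonempty, closed, and without isolated points. The map $\KK\to\Sub(N)$, $H\mapsto H\cap N$, is continuous, and its image has an isolated point $U$. Replace $\KK$ with the clopen fibre over $U$, and factor out $U$. We may thus assume that $H\cap N=0$ for all $H\in\KK$.

By Lemma \ref{trace}, there is a countable $S\subset X$ such that the family
\[\mathcal{H}=\{\langle H\cap S\rangle:H\in\KK\}\]
is uncountable. Its members meet $N$ trivially. Their images in $X/N$ are generated by subsets of the image of $S$, so there are only countably many images, by Corollary \ref{gen}. Passing to an uncountable subfamily, assume that all images are equal. Fix $G\in\mathcal{H}$. Each $H\in\mathcal{H}$ is then the graph, in $G\oplus N$, of a homomorphism $\phi_H:G\to N$.

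Let $E\subset G$ be as in Lemma \ref{discrete}. For $H\in\mathcal{H}$, choose a finite set $T_H\subset H\cap S$ such that $e+\phi_H(e)\in\langle T_H\rangle$ for all $e\in E$. If $T_H=T_{H'}$, then these elements lie in $H'$. So $\phi_H$ and $\phi_{H'}$ agree on $E$, and $H=H'$. As $S$ has only countably many finite subsets, $\mathcal{H}$ is countable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scat}]
The conditions are necessary by Lemma \ref{dense}, Lemma \ref{nobad} and Proposition \ref{bad}. Assume that they hold, and let $\CC$ be the Serre class of Lemma \ref{serrescat}. By Proposition \ref{dicho}, it suffices to rule out critical and minimal modules.

Let $X$ be critical. Then $\Sub(X)\smallsetminus\{0\}$ is covered by the open sets $\{H:x\in H\}\simeq\Sub(X/Ax)$, for $x\neq0$, and these are scattered. So $\Sub(X)$ is scattered, a contradiction.

Let $X$ be minimal. By Corollary \ref{gen}, there is a countable $S\subset X$ whose subsets generate uncountably many submodules. By minimality, $S$ generates $X$. So $X$ is a sum of countably many cyclic submodules, which are proper. By Proposition \ref{chain}, there is a countable cofinal family $(W_n)$ of proper submodules. A proper submodule generated by a subset of $S$ is generated by a subset of some $S\cap W_n$. Since $W_n\in\CC$, there are only countably many of these, a contradiction.
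\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the conditions hold, then $M$ is countable by Corollary \ref{known}(\ref{k4}), and $\Sub(M)$ is scattered by Theorem \ref{scat}. So $\Sub(M)$ is countable, by Lemma \ref{trace} with $S=M$. If they fail, then $\Sub(M)$ is not scattered, and $|\Sub(M)|\ge2^{\aleph_0}$ by the same lemma. The reverse inequality is clear when $M$ is countable.
\end{proof}

\section{Counting over uncountable rings}\label{s_count}

Let $M$ have Krull dimension, and write $\kappa=\kappa(M)$ and $\beta=\beta(M)$. Both invariants can only decrease on passing to a subquotient.

\subsection{The lower bound}
Each $\pp\in\Supp M$ is the annihilator of a subquotient, so $|\Supp M|\le|\Sub(M)|^2$. If $M_\pp$ is not uniserial, then $(A/\pp)^2\preceq M$, and graphs of multiplications give $|A/\pp|\le|\Sub(M)|$. Together with Proposition \ref{bad}, this proves the inequality $\ge$ in Theorem \ref{count}.

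\subsection{The scattered case}
We begin with two facts used in both cases of the theorem.

\begin{lem}\label{common}
\begin{enumerate}
\item\label{c1} If $P\oplus P\preceq M$, then $|A/\pp|\le\kappa$ for all $\pp\in\Supp P$.
\item\label{c2} If $\lambda\ge\kappa$ and $\CC_\lambda$ is a Serre class, then it has no critical module.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{c1}) The subquotient $P_\pp\oplus P_\pp$ of $M_\pp$ is not uniserial.

(\ref{c2}) Suppose that $B=A/\pp$ is critical. By Corollary \ref{known}(\ref{k1}), applied to quotients of $B$, every nonzero ideal of $B$ contains a finite product of nonzero primes. There are at most $\kappa$ such products. Each is nonzero, hence contained in at most $\lambda$ ideals. So $B\in\CC_\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(\ref{ca})]
If $P\oplus P\preceq M$, then $P$ is noetherian. It has a finite filtration with factors $A/\pp$, where $\pp\in\Supp P$, so $|P|\le\kappa$ and $|\End(P)|\le\kappa$. By Lemma \ref{serrecount}, $\CC_\kappa$ is a Serre class, and by Lemma \ref{common} it has no critical module.

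Suppose that there is a minimal module $X$, which we may take to be torsion. By Corollary \ref{known}(\ref{k1}), each $x\in X$ is killed by a finite product $J$ of primes containing $\Ann(x)$. These primes lie in $\Supp X$, so they strictly contain $\Ann X$. Hence $J\not\subset\Ann X$ and $X[J]\neq X$. Thus $X$ is a union of at most $\kappa$ proper submodules. By Proposition \ref{chain}, it has a cofinal family of at most $\kappa$ proper submodules, each lying in $\CC_\kappa$. So $X\in\CC_\kappa$, a contradiction. By Proposition \ref{dicho}, $M\in\CC_\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allrings}]
If $\Sub(M)$ is countable, it is scattered by Lemma \ref{trace}. Now combine Theorem \ref{scat} with Theorem \ref{count}(\ref{ca}).
\end{proof}

\subsection{Countable chains of primes}

\begin{lem}\label{ctble}
Suppose that every chain in $\Supp M$ is countable. Let minimality refer to any Serre class in $M$.
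\begin{enumerate}
\item\label{d1} Every minimal module is a union of countably many proper submodules.
\item\label{d2} Every subquotient of $M$ is countably generated.
\item\label{d3} Let $\mu$ be an infinite cardinal. If $Y\preceq M$ and $|A/\pp|\le\mu$ for all $\pp\in\Supp Y$, then $|Y|\le\mu$.
\item\label{d4} If $\pp\subset\mm$ lie in $\Supp M$ and $\mm$ is maximal, then $|A/\pp|\le|A/\mm|^{\aleph_0}$.
\item\label{d5} Let $X$ be minimal and $\mm\in\Supp X$ maximal. If $Y\preceq M$ and $\Supp Y\subset\Supp X$, then $|Y|\le|A/\mm|^{\aleph_0}$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{d1}) We may assume that the minimal module $X$ is torsion. Let $\Pi$ be a maximal chain in $\Supp X$, and $\qq=\bigcap\Pi$, a prime ideal. If $X_\qq=0$, then $X$ is the union of the kernels of the maps $X\to X_\rr$, for $\rr\in\Pi$, and these kernels are proper. Otherwise $\qq$ is a minimal element of $\Supp X$. Choose $a\in\qq\smallsetminus\Ann X$. Every element of the nonzero quotient $X_\qq$ is killed by a power of $a$. So the preimages of the proper submodules $X_\qq[a^n]$ cover $X$.

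(\ref{d2}) The subquotients all of whose submodules are countably generated form a Serre class. By (\ref{d1}) it has no minimal module. It has no critical module either: a nonzero submodule of one would be countably generated modulo any nonzero cyclic submodule.

(\ref{d3}) Consider the Serre class in $Y$ of modules of cardinality $\le\mu$. No $A/\pp$ is critical, and (\ref{d1}) rules out minimal modules.

(\ref{d4}) Put $\mu=|A/\mm|^{\aleph_0}$. Work over $A_\mm$, with the Serre class in $(A/\pp)_\mm$ of modules of cardinality $\le\mu$. Again (\ref{d1}) rules out minimal modules. Suppose that a quotient domain $B$ of $(A/\pp)_\mm$ is critical. It suffices to find countably many nonzero ideals of $B$ with zero intersection: then $B$ embeds in the product of the quotients, and $|B|\le\mu^{\aleph_0}=\mu$, a contradiction.

Take a maximal chain of nonzero primes of $B$, which is countable. If its intersection is zero, we are done. Otherwise the intersection is a prime $\qq$ of height one. Choose $0\neq a\in\qq$. Every nonzero $b\in B$ divides some $a^n$ in $B_\qq$, so it is not a multiple of $a^{n+1}$. Hence $\bigcap_na^nB=0$.

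(\ref{d5}) Let $\rr\in\Supp X$. We claim that some $\pp\in\Supp X$ is contained in $\mm\cap\rr$. If $X$ is not torsion, take $\pp=\Ann X$. If it is torsion, then $(X_\mm)_\rr\neq0$ by Lemma \ref{support}. So for some $x\in X$, the ideal $\Ann(x)$ avoids the multiplicative set $(A\smallsetminus\mm)(A\smallsetminus\rr)$. Take a prime $\pp\supset\Ann(x)$ avoiding this set. Now $|A/\rr|\le|A/\pp|\le|A/\mm|^{\aleph_0}$ by (\ref{d4}), and (\ref{d3}) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(\ref{cb})]
Put $\lambda=\max(\kappa,\beta)$. We first show that $|\End(P)|\le\lambda$ whenever $P\oplus P\preceq M$. By Lemmas \ref{common}(\ref{c1}) and \ref{ctble}(\ref{d3}), $|P|\le\kappa$. So a cyclic module has at most $\kappa$ homomorphisms to $P$. By left exactness of $\Hom$, the modules $Y\preceq P$ such that $|\Hom(Y',P)|\le\lambda$ for all $Y'\preceq Y$ form a Serre class in $P$.

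This class has no critical module $X$. Indeed, each subquotient of $X$ is an extension of a subquotient of a proper quotient of $X$ by a cyclic module.

Suppose that $X$ is minimal. It is not noetherian and $X\oplus X\preceq M$. So by Corollary \ref{known}(\ref{k3}), some $\mm\in\Supp X$ is bad for $M$. Put $\mu=|A/\mm|^{\aleph_0}\le\beta$. For $Y'\preceq X$, the sum of the images of all homomorphisms $Y'\to P$ has its support in $\Supp X$. By Lemma \ref{ctble}(\ref{d5}), it has cardinality $\le\mu$. Since $Y'$ is countably generated, $|\Hom(Y',P)|\le\mu^{\aleph_0}=\mu$. So $X$ is in the class, a contradiction. Hence $P$ is in the class, and $|\End(P)|\le\lambda$.

It follows that $\CC_\lambda$ is a Serre class in $M$, and it has no critical module by Lemma \ref{common}. Suppose that $X$ is minimal for $\CC_\lambda$. If no maximal ideal is bad for $X$, then $|\Sub(X)|\le\kappa$ by case (\ref{ca}). If $\mm$ is bad for $X$, then $|X|\le|A/\mm|^{\aleph_0}$ and all submodules of $X$ are countably generated, so $|\Sub(X)|\le|A/\mm|^{\aleph_0}\le\beta$. Both cases contradict $X\notin\CC_\lambda$. Therefore $M\in\CC_\lambda$.
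\end{proof}

\section{Examples}\label{s_ex}

\subsection{Valuation rings}\label{s_val}
For an ordinal $\theta$, let $\Gamma_\theta$ be the free abelian group on $(e_\alpha)_{\alpha<\theta}$, ordered by the sign of the nonzero coordinate of largest index. It contains no copy of $\mathbf{Q}$. Indeed, in such a copy, choose two elements for which the largest index where they differ is as small as possible. Infinitely many elements of the copy lie between them, and two of these agree at that index and above it, a contradiction.

Let $V$ be a valuation domain with value group $\Gamma_\theta$ and fraction field $K$. The submodules of $K$ correspond to the upper subsets of $\Gamma_\theta$, so $K$ has Krull dimension. Being uniserial, it satisfies {\LLL}. It also satisfies {\LL}, since a proper submodule of a uniserial artinian module lies in a cyclic one and so has finite length.

Thus, if $V$ is countable, it has countably many ideals. For $\theta\ge2$, however, $V$ is not minimax: it is not artinian, and every nonzero ideal contains a copy of the non-noetherian module $V$.

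Next, take $\theta=\beth_\omega$. Let $K$ be the union of the Hahn series fields $\mathbf{F}_2(\!(t^{\Gamma_\alpha})\!)$, for $\alpha<\theta$, and let $V$ be its valuation ring. The module $M=(K/V)^2$ has Krull dimension. We have $|V|=\theta$, the primes of $V$ correspond to the convex subgroups $\Gamma_\alpha$, and the residue field is $\mathbf{F}_2$. So $\kappa(M)\le\theta$ and $\beta(M)\le2^{\aleph_0}$.

For $I\subset\theta$, the series $\sum_{\alpha\in I}t^{e_\alpha}$ acts on $K/V$: its partial sums lie in $V$, and their values on a given element are eventually constant. If $\alpha$ is the least index at which $I$ and $I'$ differ, the two endomorphisms differ on $t^{-2e_\alpha}$. Hence $|\Sub(M)|\ge2^\theta$. So the formula of Theorem \ref{count} does not hold for all modules with Krull dimension.

\subsection{Non-commutative rings}\label{s_nc}
We first show that the conditions of Theorem \ref{main} are not sufficient, using a ring of the type introduced by Jategaonkar \cite{Jat}. Let $L=\mathbf{Q}(x_1,x_2,\dots)$ and $D=L[x_0]_{(x_0)}$. Let $\sigma:D\to L\subset D$ be the embedding $x_i\mapsto x_{i+1}$. The skew polynomial ring $A=D[t;\sigma]$, with $td=\sigma(d)t$, is countable and left noetherian. It acts on $P=\bigoplus_{n\ge0}De_n$ by $t(de_n)=\sigma(d)e_{n-1}$, where $e_{-1}=0$.

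Since $\sigma$ maps nonzero elements to units, the nonzero proper submodules of $P$ are the modules
\[De_0\oplus\dots\oplus De_{n-1}\oplus x_0^mDe_n\qquad(n,m\ge0).\]
So $P$ has Krull dimension, and each of its subquotients of infinite length has an infinite descending chain. Hence $P\oplus P$ has Krull dimension, and all its artinian subquotients have finite length. Yet the shift $s:de_n\mapsto de_{n-1}$ is a locally nilpotent endomorphism of $P$, giving an embedding $\mathbf{Q}[\![s]\!]\subset\End(P)$. Thus $P\oplus P$ has $2^{\aleph_0}$ submodules.

The conditions are not necessary either, even over the group ring of a polycyclic group, a case raised in \cite{Cor}. Embed $\mathbf{Z}[\sqrt2]$ in the $7$-adic integers $\mathbf{Z}_7$, and let $u=1+\sqrt2$. The group $G=\mathbf{Z}[\sqrt2]\rtimes\langle u\rangle$ acts on $\mathbf{Z}_7$ by affine maps. Let $P$ be the $\mathbf{F}_7[G]$-module of locally constant functions $\mathbf{Z}_7\to\mathbf{F}_7$.

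If $1+y$ denotes translation by $1$, then $P\simeq\mathbf{F}_7[y,y^{-1}]/\mathbf{F}_7[y]$ as an $\mathbf{F}_7[y]$-module. Its proper submodules are the finite modules $P_n=\ker y^n$, which are $G$-invariant. A $G$-endomorphism of $P/P_n$ is given by a series in $\mathbf{F}_7[\![y]\!]$ fixed by the automorphism $1+y\mapsto(1+y)^u$. This automorphism has infinite order. So it fixes no nonzero series $f$ without constant term, because $\mathbf{F}_7(\!(y)\!)$ is a finite extension of $\mathbf{F}_7(\!(f)\!)$.

All subquotients of $P$ therefore have finite endomorphism rings. By Goursat's lemma, $P\oplus P$ has countably many submodules, although it fails {\LLL}.

\begin{thebibliography}{Cam}

\bibitem[Boy]{Boy} D. L. Boyer. Enumeration theorems in infinite Abelian groups. Proc. Amer. Math. Soc. 7 (1956), 565--570.

\bibitem[Cam]{Cam} V. P. Camillo. Modules whose quotients have finite Goldie dimension. Pacific J. Math. 69 (1977), 337--338.

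\bibitem[Cor]{Cor} Y. Cornulier. Counting submodules of a module over a noetherian commutative ring. arXiv:1705.09224, version of May 31, 2019.

\bibitem[GH]{GH} R. Gilmer, W. Heinzer. Cardinality of generating sets for modules over a commutative ring. Math. Scand. 52 (1983), 41--57.

\bibitem[GR]{GR} R. Gordon, J. C. Robson. Krull dimension. Mem. Amer. Math. Soc. 133 (1973).

\bibitem[HL]{HL} W. Heinzer, D. Lantz. Artinian modules and modules of which all proper submodules are finitely generated. J. Algebra 95 (1985), 201--216.

\bibitem[Jat]{Jat} A. V. Jategaonkar. A counter-example in ring theory and homological algebra. J. Algebra 12 (1969), 418--440.

\bibitem[KS]{KS} O. A. S. Karamzadeh, A. R. Sajedinejad. Atomic modules. Comm. Algebra 29 (2001), 2757--2773.

\bibitem[Lem]{Lem} B. Lemonnier. D\'eviation des ensembles et groupes ab\'eliens totalement ordonn\'es. Bull. Sci. Math. 96 (1972), 289--303.

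\bibitem[Mis]{Mis} M. Mislove. When are order scattered and topologically scattered the same? In: Orders: description and roles, North-Holland Math. Stud. 99 (1984), 61--80.

\bibitem[PS]{PS} A. Pe{\l}czy\'nski, Z. Semadeni. Spaces of continuous functions (III). Studia Math. 18 (1959), 211--222.

\bibitem[Ste]{Ste} J. Stepr\=ans. The number of submodules. Proc. London Math. Soc. (3) 49 (1984), 183--192.

\end{thebibliography}

\end{document}
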